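\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}

\begin{document}

\title[Scaled Fourier bases without cycles]{Scaled Fourier bases for the quarter Cantor measure, without cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay and Jorgensen proved that the standard Fourier basis of the quarter Cantor measure remains an orthonormal basis when its frequencies are multiplied by any power of $5$. We give a short proof from first principles. Since $5^k$ divides $4^{5^k}+1$, the Fourier transform of the measure has no zero on the dual Cantor set. Completeness then follows from one application of Parseval's identity to step functions. The proof uses no spectral function, analytic continuation, transfer operator or extreme cycles.
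\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A Fourier basis on an interval loses its completeness when the frequencies are spread apart. On a Cantor set it need not. Jorgensen and Pedersen \cite{JP98} showed that the Cantor measure $\mu$ with scale $4$ and digits $\{0,2\}$ has an orthonormal basis (ONB) of exponentials. Its frequencies form the set $\Gamma=\{0,1,4,5,16,17,\dots\}$ of non-negative integers with base $4$ digits $0$ and $1$. Dutkay and Jorgensen \cite[Proposition 5.1]{DJ12} then found the scaling theorem which is our subject: \emph{for every $k\geq0$, the exponentials with frequencies in $5^k\Gamma$ form an ONB in $L^2(\mu)$.}

Their proof rests on the theorem of {\L}aba and Wang \cite{LW02}, see also \cite{DJ06}, that completeness is equivalent to the absence of non-trivial extreme cycles. They exclude such cycles by an induction on $k$, an estimate of a multiplicative order and a count of lattice points. Dutkay and Haussermann \cite[Theorems 2.8 and 2.10]{DH16} shortened the arithmetic and extended the result to powers of any prime larger than $3$. One of their observations is that there are no non-trivial extreme cycles for a multiplier $p$ if $-1$ is a power of $4$ modulo $p$. Theirs is the simplest earlier proof known to us, and it still depends on the cycle theorem for all of the analysis. For other treatments of the scaling problem, through trees and through rational points of Cantor sets, see \cite{Dai16,KLW26,Wa25,AJL26}.

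The point of this paper is that the cycle theorem can be dispensed with. It was introduced to replace an older condition of Strichartz \cite{Str00}, recalled in \cite[Theorem 1.1]{LW02}, which asks that a certain trigonometric polynomial have no zero on the dual Cantor set. In general this condition is not necessary, and it can be hard to check. For the multipliers $5^k$ it holds, and a single shift of digits verifies it. Under this condition completeness has a very short proof, by the step function estimate of Dutkay, Haussermann and Lai \cite[Theorem 4.4]{DHL19}. Thus the estimate comes from \cite{Str00,DHL19} and the use of $-1$ from \cite{DH16}. Our contribution is to join them directly, which removes the theory that stood between the arithmetic and the basis property. We prove everything that we use, and we do not assume the case $k=0$.

The paper is arranged as follows. In section \ref{step} we compare exponentials with step functions, and in section \ref{five} we deduce the scaling theorem (Theorem \ref{main}). These two sections contain the entire proof. Section \ref{cycles} is a supplement. It shows that the condition we verify is also necessary, and it recovers the other prime powers and the long cycles of \cite{DJ12}.

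\section{Step functions and orthogonal frequencies}\label{step}

In this section we replace each exponential by a step function. The replacement changes inner products with step functions by one scalar factor, and the question of completeness becomes that of keeping this factor away from zero.

\begin{definition}\label{def}
Let $\mu$ be the distribution of
$$x=\sum_{j\geq1}b_j4^{-j},$$
where the digits $b_j$ are independent and uniform in $B=\{0,2\}$. Its support is the compact set $X(B)$ of all such sums. We write
$$e_t(x)=e^{2\pi itx},\qquad \widehat\mu(t)=\int e_t\,d\mu,\qquad \ip fg=\int\overline f g\,d\mu .$$
A set $\Lambda\subset\br$ is a \emph{spectrum} for $\mu$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an ONB in $L^2(\mu)$. Set
$$\Gamma_n=\Big\{\sum_{j=0}^{n-1}a_j4^j: a_j\in\{0,1\}\Big\},\qquad \Gamma=\bigcup_{n\geq1}\Gamma_n,$$
$$C=\Big\{\sum_{j\geq1}a_j4^{-j}: a_j\in\{0,1\}\Big\}.$$
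The set $C$ is compact, and $4^{-n}\Gamma_n\subset C\subset[0,\frac13]$.
\end{definition}

For $x\in X(B)$ let $x_n=\sum_{j\leq n}b_j4^{-j}$. The functions of $x_n$ are the \emph{step functions of level $n$}. They form a subspace $\mathcal S_n\subset L^2(\mu)$ of dimension $2^n$. The union of the $\mathcal S_n$ is dense, because $g(x_n)\to g(x)$ uniformly for each continuous $g$ on $X(B)$.

Put $e_t^{(n)}(x)=e_t(x_n)$. We have $x=x_n+4^{-n}x'$, where $x'$ is independent of $x_n$ and has distribution $\mu$. Therefore
\begin{equation}\label{split}
\ip f{e_t}=\widehat\mu(4^{-n}t)\,\ip f{e_t^{(n)}}\qquad(f\in\mathcal S_n,\ t\in\br).
\end{equation}
For $f=1$ this reads
\begin{equation}\label{prod}
\widehat\mu(t)=\widehat\mu(4^{-n}t)\,m_n(t),\qquad m_n(t):=\int e_t^{(n)}d\mu=\prod_{j=0}^{n-1}\frac{1+e^{\pi it/4^j}}2 .
\end{equation}

\begin{lemma}\label{orth}
Let $p$ be a positive odd integer.
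\begin{enumerate}
\item The zeros of $\widehat\mu$ are the integers $4^ju$ with $j\geq0$ and $u$ odd.
\item The family $\{e_\lambda:\lambda\in p\Gamma\}$ is orthonormal in $L^2(\mu)$, and $\{e^{(n)}_\lambda:\lambda\in p\Gamma_n\}$ is an ONB in $\mathcal S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros of $m_n$ are the numbers $4^ju$ with $0\leq j<n$ and $u$ odd. For fixed $t$ we have $\widehat\mu(4^{-n}t)\to\widehat\mu(0)=1$, so \eqref{prod} gives (1).

If $\lambda\neq\lambda'$ lie in $p\Gamma_n$, and $j<n$ is the lowest place at which the digits of $\lambda/p$ and $\lambda'/p$ differ, then $\lambda'-\lambda$ is $4^j$ times an odd number. So both $\widehat\mu$ and $m_n$ vanish at $\lambda'-\lambda$, and both families are orthonormal. The second has $2^n=\dim\mathcal S_n$ members.
\end{proof}

\begin{proposition}\label{crit}
Let $p$ be a positive odd integer. If $pC$ contains no non-zero integer, then $p\Gamma$ is a spectrum for $\mu$.
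\end{proposition}

\begin{proof}
By Lemma \ref{orth}(1), the continuous function $\widehat\mu$ has no zero on the compact set $pC$. So $|\widehat\mu|\geq\delta>0$ on $pC$, and hence on each $4^{-n}p\Gamma_n$. Let $P$ be the orthogonal projection onto the closed span of $\{e_\lambda:\lambda\in p\Gamma\}$. For $f\in\mathcal S_n$, Lemma \ref{orth}(2) and \eqref{split} give
$$\|Pf\|^2\geq\sum_{\lambda\in p\Gamma_n}|\ip f{e_\lambda}|^2\geq\delta^2\sum_{\lambda\in p\Gamma_n}|\ip f{e^{(n)}_\lambda}|^2=\delta^2\|f\|^2 .$$
By density, $\|Pf\|\geq\delta\|f\|$ for all $f\in L^2(\mu)$. Thus the projection $P$ has no kernel, and it is the identity.
\end{proof}

\section{Scaling by powers of 5}\label{five}

We now check the hypothesis of Proposition \ref{crit}. All that is needed about $C$ is that it lies in $[0,\frac13]$ and that multiplication by $4$ maps it into itself modulo $1$.

\begin{theorem}\label{main}
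If a positive integer $p$ divides $4^r+1$ for some $r\geq1$, then $p\Gamma$ is a spectrum for $\mu$. In particular, $5^k\Gamma$ is a spectrum for $\mu$ for every integer $k\geq0$.
\end{theorem}

\begin{proof}
Such a $p$ is odd. Suppose $y\in C$ and $py\in\bz$. Deleting the first $r$ digits of $y$ gives a point $z\in C$ with $z\equiv4^ry\pmod 1$. Then
$$y+z\equiv(4^r+1)y\equiv0\pmod1,\qquad 0\leq y+z\leq\tfrac23 .$$
Hence $y=z=0$, and Proposition \ref{crit} applies.

Finally, $5^k$ divides $4^{5^k}+1$. This is clear for $k=0$. If it holds for $k$, put $a=4^{5^k}$ and write
$$a^5+1=(a+1)(a^4-a^3+a^2-a+1).$$
The last factor is divisible by $5$, since $a\equiv-1\pmod5$. So it holds for $k+1$.
\end{proof}

The theorem has a dual form, in which the frequencies stay fixed and the measure is dilated.

\begin{corollary}\label{dual}
Let $L=\{0,5^k\}$, and let $\mu_L$ be the distribution of $\sum_{j\geq1}l_j4^{-j}$ with $l_j$ independent and uniform in $L$. Then $2\Gamma$ is a spectrum for $\mu_L$.
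\end{corollary}

\begin{proof}
The map $x\mapsto5^kx/2$ carries $\mu$ to $\mu_L$, and composition with it takes $e_{2\gamma}$ to $e_{5^k\gamma}$.
\end{proof}

This change of variable is the one-dimensional case of \cite[Theorem 2.10]{DJ12}.

\begin{remark}\label{compare}
Written out in full, the proofs in \cite{DJ12} and \cite{DH16} include the following steps from \cite{JP98} and \cite[section 2]{LW02}.
\begin{enumerate}
\item Completeness is equivalent to $Q\equiv1$, where $Q(t)=\sum_{\lambda\in p\Gamma}|\widehat\mu(t+\lambda)|^2$.
\item The function $Q$ extends to an entire function.
\item It is fixed by a transfer operator.
\item If $Q\not\equiv1$, its minimum points on $pC$ form a finite set, which is invariant under the transitions of non-zero weight.
\item The branching of these transitions must stop, and this produces a non-trivial extreme cycle.
\end{enumerate}
The arithmetic of cycles begins only after that. Here the one displayed estimate in the proof of Proposition \ref{crit} takes the place of all five steps. The work has not moved into the arithmetic, which is the few lines proving Theorem \ref{main}.
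\end{remark}

\section{Other multipliers and finite cycles}\label{cycles}

Nothing in this section is needed for Theorem \ref{main}. The statements are known, and we include them to show that the elementary approach loses nothing for this measure. The first also follows from \cite[Theorem 1.3]{LW02} and \cite[Lemma 2.1]{DH16}; see \cite{Wa25} for a general version.

\begin{proposition}\label{iff}
For a positive odd integer $p$, the set $p\Gamma$ is a spectrum for $\mu$ if and only if $pC\cap\bz=\{0\}$.
\end{proposition}

\begin{proof}
One direction is Proposition \ref{crit}. For the other, let $m=py$ be a positive integer with $y\in C$. There are arbitrarily large $n$ with $4^n\equiv1\pmod p$. For such $n$ write $4^ny=\gamma_n+z$ with $\gamma_n\in\Gamma_n$ and $z\in C$. Since $(4^n-1)y$ is an integer, so is $z-y$. Hence $z=y$ and $p\gamma_n=(4^n-1)m$.

Given $\gamma\in\Gamma$, take such an $n$ so large that $\gamma\in\Gamma_n$ and $\gamma<\gamma_n$. Then
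$$p\gamma+m=p(\gamma-\gamma_n)+4^nm$$
is $4^j$ times an odd number, for some $j<n$. By Lemma \ref{orth}(1), $e_{-m}$ is orthogonal to $e_{p\gamma}$. As $\gamma$ was arbitrary, $p\Gamma$ is not a spectrum.
\end{proof}

The next result and its arithmetic are those of \cite[Theorems 2.8 and 2.10]{DH16}.

\begin{corollary}
If $p$ is a power of a prime $q>3$, then $p\Gamma$ is a spectrum for $\mu$.
\end{corollary}

\begin{proof}
Let $r$ be the order of $4$ modulo $p$. Since $q$ cannot divide both $2^r-1$ and $2^r+1$, we have $2^r\equiv\pm1\pmod p$. If $r$ is even, the minimality of $r$ gives $4^{r/2}\equiv-1$, and Theorem \ref{main} applies.

If $r$ is odd, then $4^{(r+1)/2}\equiv\pm2\pmod p$. Let $y$ be the largest point of the finite set $F=C\cap p^{-1}\bz$. Then $y<\frac13$, because $3\nmid p$. Suppose $y>0$. Deleting $(r+1)/2$ digits of $y$ gives a point of $F$ equal to $2y$ or to $1-2y$, and both numbers exceed $y$. So $y=0$, and Proposition \ref{crit} applies.
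\end{proof}

The obstructions found in \cite[section 6]{DJ12} are cycles of the dual maps which lie in $\frac12\bz$. They can be written in closed form.

\begin{proposition}\label{long}
Let $n\geq2$, $R=2n$ and $p=1+R+\dots+R^{R-1}$. Then $R-1$ does not divide $p$, and the maps $t\mapsto t/R$ and $t\mapsto(t+np/2)/R$ have a cycle of length $R$ contained in $\frac12\bz$.
\end{proposition}

\begin{proof}
We have $p\equiv R\equiv1\pmod{R-1}$. So the $R$ distinct numbers
$$t_j=\frac n2\cdot\frac{p-R^j}{R-1}\qquad(0\leq j<R)$$
lie in $\frac12\bz$. Substitution gives $(t_j+np/2)/R=t_{j-1}$ for $j\geq1$. Also $t_0/R=t_{R-1}$, because $(p-1)/R=p-R^{R-1}$.
\end{proof}

\begin{example}
For $n=2$ we get $p=85$ and the cycle $\{7,23,27,28\}$ of \cite{DJ12}. The number $7/85$ has base $4$ expansion $0.\overline{0111}$, so it lies in $C$. Hence $5\Gamma$ and $17\Gamma$ are spectra by Theorem \ref{main}, while $85\Gamma$ is not, by Proposition \ref{iff}.
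\end{example}

\end{document}
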